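\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\n}{\mathrm{n}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\RatCurves}{RatCurves}
\DeclareMathOperator{\diag}{diag}

\title[Minimal rational curves and the Maurer--Cartan form]
{Minimal rational curves on wonderful group compactifications
and the Maurer--Cartan form}
\author{Claude}
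\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brion and Fu determined the minimal rational curves on the wonderful
compactification of an adjoint simple group. We give a short proof of
their theorem. It rests on the observation that the Maurer--Cartan form
has only two poles along such a curve, so that the minimal rational
curves through the identity are closures of one-parameter subgroups.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are complex. Given a projective manifold $X$,
we write $\RatCurves^\n(X)$ for its normalized space of rational curves
\cite[II.2.11]{Ko}, and we call the irreducible components of this space
\emph{families}. A family $\sK$ carries a universal $\bP^1$-bundle
$\rho : \sU \to \sK$ with an evaluation map $\mu : \sU \to X$. For
$x \in X$, put $\sU_x := \mu^{-1}(x)$ and $\sK_x := \rho(\sU_x)$. One says
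that $\sK$ is a \emph{family of minimal rational curves}, or a
\emph{minimal family}, when $\sK_x$ is projective and non-empty for
general $x$. Taking tangent directions at $x$ then defines a rational map
$\tau : \sK_x \dashrightarrow \bP T_x(X)$. The \emph{variety of minimal
rational tangents} $\sC_x$ is the closure of its image.

From now on, $G$ is a simple algebraic group of adjoint type with Lie
algebra $\fg$, and $X$ is the wonderful compactification of $G$,
constructed by De Concini and Procesi \cite{dCP}. The connected group
$G \times G$ acts on $X$ with open orbit $G$, and it preserves every
family. So the identity of $G$, which we denote by $x$, may serve as the
general point. Then $T_x(X) = \fg$, and $\tau$ is equivariant for the
action of $G$ by conjugation. Our purpose is to give a simple proof of
the following result.

\begin{theorem}[Brion--Fu {\cite[Thm.~1.1]{BF}}]\label{thm:main}
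\leavevmode
\begin{enumerate}
\item[(i)] $X$ has exactly one family $\sK$ of minimal rational curves.
The variety $\sK_x$ is smooth, and $\tau : \sK_x \to \sC_x$ is an
isomorphism.
\item[(ii)] Outside type $A$, the variety $\sC_x$ is the closed
$G$-orbit in $\bP\fg$.
\item[(iii)] If $G = \PGL(V)$ with $\dim V \geq 3$, then $\sC_x$ is the
isomorphic image of the Segre variety
$\bP V \times \bP V^* \subset \bP\End(V)$ under the projection from
$[\id]$ to $\bP(\End(V)/\C\,\id) = \bP\fg$. If $G = \PGL_2$, then
$\sC_x = \bP\fg$.
\end{enumerate}
\end{theorem}

The proof in \cite{BF} compares two dimensions. That of $\sK_x$ is found
from the canonical class of $X$, and is matched with that of a suitable
orbit. The argument relies on Luna's slice theorem, Horrocks'
connectedness theorem and the local structure of group compactifications;
in type $A$, it also compares two equivariant compactifications of an
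open orbit in $\sK_x$. Brion, Kim and Perrin \cite{BKP} extended the
theorem to complete symmetric varieties, again by comparing dimensions.

Here we find the curves directly, by solving a differential equation.
Let $f : \bP^1 \to X$ parametrize a member of $\sK_x$. The Cartan
decomposition shows that the poles of the $\fg$-valued form $df\,f^{-1}$
are bounded by a divisor $D$ of degree $2$. Since $\Omega^1_{\bP^1}(D)$
is trivial, this form is a constant vector $\xi \in \fg$ times a scalar
form. Hence the curve is the closure of $\exp(\C\xi)$, and the conjugacy
class of $\C\xi$ can be read off at any pole. None of the tools listed
above is needed. About $X$ we use only its construction as a smooth
closure of $G$ in projective spaces of matrices; its boundary, Picard
group and canonical class play no role. Nor do we inspect the root
systems one by one.

Several ingredients come from earlier work. We take from \cite{BF} the
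idea of proving uniqueness by Borel's fixed point theorem, as well as the
multiplicative curve and the secant argument used in type $A$.
Lemma \ref{lem:deg}(ii) restates a formula of \cite{BF}, for which we give
a shorter proof, and classes of curves are described by coweights in
\cite{BKP}. The case of a single pole in Proposition \ref{prop:sub} is
closely related to the appearance of the minimal nilpotent orbit in the
affine Grassmannian, which goes back to Beilinson and Drinfeld (see
\cite[Sec.~2]{MOV}). Finally, a preprint of Hwang and Li \cite{HL}, which
we quote from memory, relates minimal rational curves on compactified
symmetric spaces to one-parameter subgroups, by means of invariant
connections and the Gauss map of $\sC_x$. Our proof invokes no result of
these four papers.

Section \ref{sec:aux} gathers what we need on families of rational curves.
The Maurer--Cartan form is studied in Section \ref{sec:poles}, and the
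theorem is deduced in Section \ref{sec:proof}.

\section{Auxiliary results on families of curves}\label{sec:aux}

We use the following basic properties of the space of rational curves;
see \cite[Sec.~II.2]{Ko}, in particular II.2.11 and II.2.15, and
\cite[II.3.5.4]{Ko}.

\begin{enumerate}
\item[(a)] Let $\Hom_{\rm bir}(\bP^1,X)$ be the scheme of morphisms that
are birational onto their image. It is smooth at $f$ if $f^*T_X$ is
globally generated. The quotient of its normalization by $\Aut(\bP^1)$ is
$\RatCurves^\n(X)$. On each fiber of $\rho$, the map $\mu$ is the
normalization of the corresponding curve.
\item[(b)] Every family is the normalization of the open set of
irreducible reduced cycles in some irreducible projective subvariety $W$
of the Chow variety of $X$. All components of all cycles in $W$ are
rational curves.
\end{enumerate}

\begin{lemma}\label{lem:fam}
\leavevmode
\begin{enumerate}
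\item[(i)] A rational curve $C$ through $x$ is represented by exactly one
point of $\RatCurves^\n(X)$, and lies in exactly one family $\sK$.
\item[(ii)] If $C$ has least degree among the rational curves through
$x$, for some ample line bundle, then $\sK$ is minimal.
\item[(iii)] If all members of $\sK_x$ are smooth at $x$, then
$\tau : \sK_x \to \bP\fg$ is a morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f : \bP^1 \to C$ be the normalization. The vector fields given
by the action generate $T_X$ over $G$, so that $f^*T_X$ is generically
generated by its sections. As it is a sum of line bundles on $\bP^1$, it
is globally generated. Now apply (a), and recall that the components of a
normal scheme are disjoint.

(ii) With $W$ as in (b), the cycles through $x$ form a closed subset
$W_x \subset W$. Each of them has the degree of $C$ and has a rational
component through $x$; hence it is irreducible and reduced. So $\sK_x$ is
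finite over $W_x$, and is therefore projective.

(iii) The scheme $\sU_x$ is reduced, since
$\mu^{-1}(G) \cong G \times \sU_x$. By assumption, every closed fiber of
the proper map $\rho : \sU_x \to \sK_x$ is one reduced point. So this map
is a surjective closed immersion, hence an isomorphism. Along $\sU_x$, the
differential of $\mu$ sends the relative tangent line bundle of $\rho$ to
the trivial bundle with fiber $\fg$, and vanishes nowhere. The resulting
morphism $\sU_x \to \bP\fg$ is $\tau$.
\end{proof}

Fix a Borel subgroup of $G$, with unipotent radical $U$ and maximal torus
$T$. Let $\theta$ be the highest root and $\fg_\theta$ its root space.
The closure of $\exp(\fg_\theta)$ in $X$ is a rational curve through $x$,
denoted by $C_\theta$.

\begin{proposition}\label{prop:unique}
The family of $C_\theta$ is the unique minimal family on $X$.
\end{proposition}

\begin{proof}
Minimal families exist by Lemma \ref{lem:fam}(ii). By Lemma
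\ref{lem:fam}(i), it remains to see that any minimal family $\sK$ contains
$C_\theta$. As $\sK_x$ is projective, Borel's fixed point theorem
\cite[Thm.~10.4]{Borel} gives a curve $C \in \sK_x$ which is stable under
conjugation by $U$. Orbits of unipotent groups in affine varieties are
closed \cite[Prop.~4.10]{Borel}. So a one-dimensional $U$-orbit in
$C \cap G$ would be all of $C \cap G$, which is impossible since $x$ is
fixed. Thus $C \cap G$ lies in the identity component of the centralizer
of $U$. This group has Lie algebra $\fg^U = \fg_\theta$, because $\fg$ is
simple. Hence $C = C_\theta$.
\end{proof}

\section{Poles of the Maurer--Cartan form}\label{sec:poles}

We first recall the construction of $X$ (see \cite{dCP} or
\cite[Sec.~6.1]{BK}). For every regular dominant character $\lambda$ of
$T$, let $V(\lambda)$ be the simple $G$-module of highest weight
$\lambda$. Then $G \to \bP\End V(\lambda)$ extends to a closed embedding
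of $X$. We write $\sL(\lambda)$ for the corresponding very ample line
bundle.

One-parameter subgroups of $T$ are written additively, and are identified
with their differentials in $\fg$. Two standard facts on roots will be
used \cite[VI.1.6, VI.1.8]{Bo}. The sum of the simple roots in a
connected part of the Dynkin diagram is a root. Also, the coroot
$\theta^\vee$ is dominant, and
\begin{equation}\label{eqn:theta}
\langle \beta, \theta^\vee \rangle \leq 1
\quad \text{for every root } \beta \neq \theta.
\end{equation}

Let $C$ be a rational curve through $x$, with normalization
$f : \bP^1 \to C$ such that $f(0) = x$. A local coordinate $z$ at a point
$p \in \bP^1$ turns $f$ into an element of $G(\C(\!(z)\!))$. By the Cartan
decomposition (\cite{IM}; see also \cite[Ch.~2, \S 1]{MFK}), any such
element can be written as
\begin{equation}\label{eqn:cartan}
f = a \, \eta_p(z)^{-1} \, b,
\end{equation}
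where $a, b \in G(\C[[z]])$ and $\eta_p$ is a dominant one-parameter
subgroup of $T$. We take $\eta_p = 0$ whenever $f(p) \in G$, and we set
\[ \delta(C) := \sum_{p \in \bP^1} \eta_p. \]

\begin{lemma}\label{lem:deg}
\leavevmode
\begin{enumerate}
\item[(i)] $\sL(\lambda) \cdot C = \langle \lambda, \delta(C) \rangle$ for
all regular dominant $\lambda$. In particular, $\delta(C)$ depends only on
the family of $C$.
\item[(ii)] $\delta(C_\theta) = \theta^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a basis of weight vectors of $V(\lambda)$, the map $f$ is a matrix
of rational functions. Its degree as a map to projective space is the sum,
over all $p$, of the largest pole order of an entry at $p$. This order is
unchanged on multiplying by matrices invertible over $\C[[z]]$. For the
diagonal matrix $\eta_p(z)^{-1}$, it equals
$\langle \lambda, \eta_p \rangle$. This proves the formula. The second
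assertion follows, as degrees are constant in a family and the regular
dominant characters span the character group of $T$.

(ii) Let $0 \neq e \in \fg_\theta$. On $V(\lambda)$, the matrix $\exp(te)$
is invertible for all $t \in \C$, and is a polynomial in $t$ whose degree
is the largest $k$ with $e^k \neq 0$. By the representation theory of
$\mathfrak{sl}_2$, this $k$ is the largest eigenvalue of $\theta^\vee$.
So $\sL(\lambda) \cdot C_\theta = \langle \lambda, \theta^\vee \rangle$,
and we conclude by (i).
\end{proof}

Let $\omega := df \, f^{-1}$ be the pull-back of the right-invariant
Maurer--Cartan form of $G$. It is a rational $1$-form on $\bP^1$ with
values in $\fg$, regular wherever $\eta_p = 0$.

\begin{lemma}\label{lem:pole}
Assume that $\eta := \eta_p$ is non-zero. Put
$m := \langle \theta, \eta \rangle \geq 1$ and
$\fg(k) := \{ y \in \fg \mid [\eta, y] = ky \}$. Then $\omega$ has a pole
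of order at most $m$ at $p$. Its coefficient of $z^{-m} dz$ is conjugate
under $G$ to an element of $\fg(m)$ if $m \geq 2$, and to $-\eta$ if
$m = 1$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eqn:cartan} gives
\[
\omega = da \, a^{-1} + \Ad(a) \Big( - \eta \, \frac{dz}{z}
+ \Ad\big(\eta(z)^{-1}\big) (db \, b^{-1}) \Big).
\]
The forms $da \, a^{-1}$ and $db \, b^{-1}$ are regular. Moreover,
$\Ad(\eta(z)^{-1})$ acts on $\fg(k)$ by $z^{-k}$, and $\fg(k) = 0$ for
$k > m$ since $\eta$ is dominant. This bounds the pole. Let $y$ be the
component in $\fg(m)$ of the constant term of $(db/dz) \, b^{-1}$. Up to
$\Ad(a(0))$, the coefficient of $z^{-m} dz$ is $y$ if $m \geq 2$, and
$y - \eta = \Ad(\exp y)(-\eta)$ if $m = 1$.
\end{proof}

We can now describe all the curves of the same degrees as $C_\theta$.

\begin{proposition}\label{prop:sub}
If $\delta(C) = \theta^\vee$, then $C \cap G$ is a subgroup of $G$. Either
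its Lie algebra is conjugate to $\fg_\theta$, or $G = \PGL(V)$ and its Lie
algebra is spanned by the image of a projector of rank one.
\end{proposition}

\begin{proof}
The effective divisor $D := \sum_p \langle \theta, \eta_p \rangle \, p$
has degree $\langle \theta, \theta^\vee \rangle = 2$. So
$\Omega^1_{\bP^1}(D)$ has a nowhere vanishing section $\omega_0$, and
Lemma \ref{lem:pole} yields
\[ \omega = \xi \, \omega_0 \quad \text{for some } \xi \in \fg. \]
We have $\xi \neq 0$, as $f$ is not constant. Solving this equation with
the initial condition $f(0) = x$, we find
\[ f(t) = \exp \Big( \xi \int_0^t \omega_0 \Big) \]
for $t$ near $0$. Thus $\exp(s\xi) \in C$ for all small $s$, and hence for
all $s \in \C$. The irreducible curve $C \cap G$ is therefore the Zariski
closure in $G$ of $\exp(\C\xi)$. So it is a subgroup, with Lie algebra
$\C\xi$.

At each point of $D$, the coefficient described in Lemma \ref{lem:pole} is
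a non-zero multiple of $\xi$. If $D = 2p$, then $\eta_p = \theta^\vee$,
and $\fg(2) = \fg_\theta$ by \eqref{eqn:theta}. So $\C\xi$ is conjugate to
$\fg_\theta$.

Otherwise $D = p + q$ with $p \neq q$. Then
$\eta_p + \eta_q = \theta^\vee$, and $\C\xi$ is conjugate to both
$\C\eta_p$ and $\C\eta_q$. Choose simple roots $\alpha$ and $\alpha'$,
possibly equal, with $\langle \alpha, \eta_p \rangle > 0$ and
$\langle \alpha', \eta_q \rangle > 0$. Let $\beta$ be the sum of the
simple roots on the path from $\alpha$ to $\alpha'$ in the Dynkin diagram,
ends included. Then $\beta$ is a root and
$\langle \beta, \theta^\vee \rangle \geq 2$, so that $\beta = \theta$ by
\eqref{eqn:theta}. Hence the path is the whole diagram. It has no multiple
edge, since such an edge gives a root with a coefficient $2$. So
$G = \PGL(V)$. As
$\langle \theta, \eta_p \rangle = \langle \theta, \eta_q \rangle = 1$, we
see that $\eta_p$ and $\eta_q$ are the fundamental coweights at the ends
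of the diagram. One of these is the image of $\diag(1,0,\ldots,0)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition \ref{prop:unique}, there is a unique minimal family $\sK$,
and it contains $C_\theta$. We claim that a rational curve $C$ through $x$
belongs to $\sK$ if and only if $\delta(C) = \theta^\vee$. This condition
is necessary by Lemma \ref{lem:deg}. For the converse, fix a regular
dominant $\lambda$. By Lemma \ref{lem:fam}(ii) and uniqueness, $\sK$
contains all the rational curves through $x$ of least
$\sL(\lambda)$-degree. That least degree is therefore
$\langle \lambda, \theta^\vee \rangle$, and any curve with
$\delta(C) = \theta^\vee$ attains it. This proves the claim.

By Proposition \ref{prop:sub}, every member of $\sK_x$ is the closure of a
connected subgroup of $G$. Such a subgroup is smooth, and is determined by
its Lie algebra. In view of Lemma \ref{lem:fam}(i) and (iii), it follows
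that $\tau$ is an injective morphism. Since $\sK_x$ is projective, the
image of $\tau$ is $\sC_x$. This image is $G$-stable and contains
$[\fg_\theta]$.

If $G$ is not of type $A$, then Proposition \ref{prop:sub} gives
$\sC_x = G \cdot [\fg_\theta]$. This is the orbit of the highest weight
line, that is, the closed orbit in $\bP\fg$. So (ii) holds.

Let now $G = \PGL(V)$. The Segre variety $Y \subset \bP\End(V)$ of
endomorphisms of rank one is the union of two orbits under conjugation:
that of the nilpotent ones, which projects onto $G \cdot [\fg_\theta]$,
and that of the projectors. By Proposition \ref{prop:sub}, $\sC_x$ is
contained in the projection of $Y$. To obtain equality, consider the curve
$f(t) = [\diag(t,1,\ldots,1)]$. It has
\[ \eta_\infty = \diag(1,0,\ldots,0), \qquad
   \eta_0 = \diag(0,\ldots,0,-1), \]
with sum $\theta^\vee$. So it lies in $\sK_x$ by the claim, and its
tangent direction at $x$ is the image of a projector of rank one. Thus
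$\sC_x$ is the projection of $Y$. Every point on a secant or tangent line
of $Y$ has rank at most $2$. If $\dim V \geq 3$, these lines miss $[\id]$,
and the projection embeds $Y$ in $\bP\fg$. If $\dim V = 2$, then
subtracting an eigenvalue from a non-scalar endomorphism leaves one of
rank one, so that $\sC_x = \bP\fg$. This proves (iii).

In every case, $\sC_x$ is smooth and irreducible. The morphism
$\tau : \sK_x \to \sC_x$ is proper and bijective, so the reduced scheme
$\sK_x$ is irreducible as well. As we are in characteristic zero, $\tau$
is birational; it is also finite, and its target is normal. Hence $\tau$
is an isomorphism and $\sK_x$ is smooth, which completes the proof of (i).
\qed

\end{document}
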